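# Unbiased particle solutions of the Wigner equation with time-uniform variance and polynomial cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao and Xiong proved variance bounds for branching random walk solutions of the Wigner equation. Their bounds grow exponentially in the time $T$, and they lowered the exponential rate at the price of a bias. We remove both the exponential growth and the bias. We construct a coalescing branching walk that is exactly unbiased for all $L^2$ data and has relative variance at most $\varepsilon^2$, uniformly in $T$. Its cost is $\varepsilon^{-2}e^{o(T)}$ for every kernel with an integrable majorant. Under a mild further condition the cost is $\varepsilon^{-2}T^{O(n)}$, where $n$ is the space dimension. Conversely, walks without cancellation need exponentially many particles. If the potential has a bound state, every particle estimator needs at least $c\,\varepsilon^{-2}T^n$ particles.

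## 1. Introduction

### 1.1 Setting

Take $\hbar=m=1$. Write $z=(x,k)\in Z=\mathbb R^{2n}$, and let $\|\cdot\|$ denote the $L^2$ norm or the corresponding operator norm. We study the backward equation

$$
\partial_t\varphi+k\cdot\nabla_x\varphi=\int\theta(t,x,k,k')\,\varphi(x,k',t)\,dk',\qquad \varphi(\cdot,T)=\varphi_T. \tag{1}
$$

For the Wigner equation with a real potential $V$,

$$
\theta=V_W(x,k-k',t),\qquad V_W(x,\eta,t)=2\pi^{-n}\operatorname{Im}\big(\hat V(2\eta,t)e^{2i\eta\cdot x}\big).
$$

Our standing assumption is the following.

**(H)** The kernel $\theta$ is real, Borel and antisymmetric in $(k,k')$. It satisfies $|\theta(t,x,k,k')|\le g(k'-k)$, where $0<a:=\|g\|_{L^1}<\infty$.

Call $\theta$ *truncated* if it vanishes unless $k$ and $k'$ lie in a fixed bounded set.

Assumption (H) covers the full Wigner equation whenever $\hat V$ has an integrable majorant. It also covers the setting of Shao and Xiong [1]. There the kernel has a locally integrable majorant, and $\varphi$ is assumed to vanish for $k$ outside a compact set $\mathcal K$. Multiplying (1) by $1_{\mathcal K}(k)$ shows that such a $\varphi$ solves (1) with the truncated kernel $1_{\mathcal K}(k)V_W1_{\mathcal K}(k')$, which satisfies (H).

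Write $S\varphi_T=\varphi(\cdot,0)$ for the mild solution. Other starting times reduce to this one by a time shift.

A *particle estimator* is a jointly measurable family of random measures

$$
\mu_Q=\sum_{i=1}^{M_Q}W_i\delta_{z_i},\qquad Q\in Z,\quad W_i\in\mathbb R,
$$

that does not depend on $\varphi_T$. Its *particle number* is $M=\sup_Q\mathbb EM_Q$. It is *unbiased* if $\mathbb E\mu_Q(\varphi_T)=S\varphi_T(Q)$ for every Borel $\varphi_T\in L^2$ and almost every $Q$. It has *accuracy* $\varepsilon$ if

$$
\int_Z\mathbb E\,\big|\mu_Q(\varphi_T)-S\varphi_T(Q)\big|^2\,dQ\le\varepsilon^2\|\varphi_T\|^2\qquad\text{for all Borel }\varphi_T\in L^2. \tag{2}
$$

The left side of (2) is the quantity bounded in Theorems 1 and 3 of [1].

Variance can always be lowered by averaging, so cost must be counted too. By *work* we mean the expected number of operations needed to compute $\mu_Q(\varphi_T)$, maximized over $Q$. An operation is an elementary real operation, an evaluation of $\theta$, $g$ or $\varphi_T$, or a draw from the uniform law or from $g/a$.

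### 1.2 Best previous results

The standard walks [1, 2] use the Hahn–Jordan decomposition (HJD) $V_W=V_W^+-V_W^-$. Let $\breve\xi$ bound the mass of $V_W^\pm$, let $\gamma_0\ge\breve\xi$ be the branching rate, and let $K_V$ bound the norm of the integral operator in (1).

* **Shao and Xiong [1, Theorem 1]** bound the variance of the unbiased HJD walks. Up to factors linear in $T$, the bounds are $e^{2\max(K_V,\breve\xi^2/\gamma_0)T}$ for weighted particles and $e^{2\breve\xi T}$ for signed particles.
* **Shao and Xiong [1, Theorem 3]** use stationary phase to multiply the rates $\breve\xi^2/\gamma_0$ and $\breve\xi$ by some $\alpha_*<1$. This needs further hypotheses and introduces a bias $O(\lambda_0^{-n/2})$, where $\lambda_0$ is a frequency cutoff.
* **Huang, Shao and Zhang [3, Proposition 1]** use conservation of the $L^2$ norm to sharpen the unbiased weighted bound to $2(e^{2\breve\xi^2T/\gamma_0}-1)\|\varphi_T\|^2$. The walk has up to $e^{2\gamma_0T}$ particles on average, so the cost bound is exponential for every $\gamma_0$.
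* **Huang, Shao and Zhang [3, Theorem 1]** analyse particle annihilation on a uniform mesh in a bounded box. (See [4] for adaptive annihilation.) Their variance bound is linear in $T$, provided the expected supremum of the random histogram stays bounded. The method has a projection bias, which accumulates over the annihilation steps and is estimated through $H^1$ norms of the solution.

To our knowledge, no unbiased estimator with subexponential cost was known.

### 1.3 New results

**Theorem 1.** Assume (H). For every $T\ge1$ and $\varepsilon\in(0,1]$ there is an unbiased particle estimator of accuracy $\varepsilon$ with the following cost.

(a) Its particle number and work are at most $\varepsilon^{-2}e^{o(T)}$ as $T\to\infty$.

(b) Suppose that $|\eta|^\alpha g\in L^1$ and $g\in L^{1+\beta}$ for some $\alpha,\beta>0$. Then $M\le C\varepsilon^{-2}T^d$ and the work is at most $C\varepsilon^{-2}T^{2d}$, where

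$$
d=6n+6+4n/\alpha+4/\beta.
$$

The term $4n/\alpha$ can be dropped if $g$ has compact support. The term $4/\beta$ can be dropped if $g\in L^2$.

The constants and the $o(T)$ term depend only on $n$ and $g$.

Part (b) covers both model potentials of [1]: the Morse potential, with or without truncation, and the truncated Coulomb potential. No smoothness or localization of the solution is assumed.

Theorem 1 also applies to observables. Let $f_0\in L^1\cap L^\infty$ be an initial Wigner function, and draw $Q$ from $|f_0|/\|f_0\|_{L^1}$. Then $\|f_0\|_{L^1}\operatorname{sgn}f_0(Q)\,\mu_Q(\varphi_T)$ is unbiased for $\langle f_0,S\varphi_T\rangle$. Since $S$ is an isometry, its second moment is at most $2\|f_0\|_{L^1}\|f_0\|_\infty\|\varphi_T\|^2$ for every $T$.

For truncated kernels the output can be made much smaller.

**Theorem 2.** Assume (H), with $\theta$ truncated and $g\in L^2$. For $T\ge1$ and $\varepsilon\in(0,1]$ there is an unbiased estimator of accuracy $\varepsilon$, with work at most $C\varepsilon^{-2}T^{O(n)}$ and

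$$
M\le C\varepsilon^{-2}T^{n+3}.
$$

For $n\ge3$, the exponent $n+3$ can be replaced by $n+2$.

For the lower bounds, let $\bar S$ be the solution operator of (1) with $\theta$ replaced by $-|\theta|$. Call an estimator *non-cancelling* if $\mathbb E|\mu_Q|(f)=\bar Sf(Q)$ for all $f\ge0$. We check in §5.1 that the HJD walks, and averages of independent copies of them, are non-cancelling for every $\gamma_0$.

**Theorem 3.** Let $V$ be time-independent with $\hat V\in L^1$, and put $g(\eta)=2\pi^{-n}|\hat V(2\eta)|$.

(a) Let $\mathcal K\subseteq\mathbb R^n$ be a Borel set and $\theta=1_{\mathcal K}(k)V_W1_{\mathcal K}(k')$. Define $\Gamma f=1_{\mathcal K}\,(g*(1_{\mathcal K}f))$ on $L^2(\mathbb R^n)$. Every non-cancelling estimator of accuracy $\varepsilon$ satisfies

$$
M+1\ge\varepsilon^{-2}\big(e^{2\|\Gamma\|T/\pi}-1\big)^2.
$$

For $\mathcal K=\mathbb R^n$, we have $\|\Gamma\|=a$.

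(b) Suppose $-\frac12\Delta+V$ has an $L^2$ eigenfunction. Then there are $c,T_0>0$ such that every estimator of accuracy $\varepsilon\le\frac12$ for the full Wigner equation, biased or not, satisfies

$$
M\ge c\,\varepsilon^{-2}T^n\qquad(T\ge T_0).
$$

(c) The conclusion of (b) also holds for some bounded truncated kernel satisfying (H).

Thus, for example, for Schwartz potentials with a bound state, the optimal particle number is $\varepsilon^{-2}T^{\Theta(n)}$. Theorem 2 is optimal over its class of kernels up to a factor $T^3$, in every dimension.

### 1.4 Method and credit

All particles use the same random birth sites. The exponentially large family tree then folds into a graph of polynomial size, and weights arriving at one site cancel exactly.

Summing signed contributions over all possible parents goes back to Green's function Monte Carlo [5]. Shared random nodes appear in the stochastic mesh method [6]. The observation that a transport process must be followed through two collisions to obtain a density is made in [7]. Combining unitarity with polynomial volume growth is in the spirit of Dixmier [8].

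Two further points make the present construction work. First, when jumps are sampled in pairs, the noise is propagated by the *even part* of the Dyson series, and this is a contraction. Second, the pairs without a good density can be sampled by rare events common to the whole cloud, so nothing is discarded.

## 2. The Dyson series

Let $\Phi_s(x,k)=(x+sk,k)$, and label each free trajectory by its state at time $0$. A momentum jump $\eta$ at time $s$ changes the label by $\ell_s\eta:=(-s\eta,\eta)$.

Put $u(s)=\varphi(\cdot,s)\circ\Phi_s$ and $F=\varphi_T\circ\Phi_T$. Equation (1) becomes $u(s)=F+\int_s^TA_tu(t)\,dt$, where

$$
A_tf(z)=\int b_t(z,\eta)f(z+\ell_t\eta)\,d\eta,\qquad b_t(z,\eta)=-\theta(t,x+tk,k,k+\eta).
$$

We have $|b_t(z,\eta)|\le g(\eta)$. Since $\Phi_t$ preserves Lebesgue measure, $A_t$ is skew-adjoint on $L^2$, with norm at most $a$. Define

$$
D_m(s,t)=\int_{s<t_1<\dots<t_m<t}A_{t_1}\cdots A_{t_m}\,dt_1\cdots dt_m,\qquad U=\sum_{m\ge0}D_m,\qquad U^{\rm ev}=\sum_{m\ge0}D_{2m}.
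$$

Then $u(s)=U(s,T)F$.

A bar over an operator means that $b$ is replaced by $|b|$. The operator $\bar U(s,t)$ has norm at most $e^{a(t-s)}$ on $L^2$ and on bounded functions. Hence these series converge absolutely at every point for bounded data, and almost everywhere for $L^2$ data.

Put $U_\pm=\sum_m(\pm1)^mD_m$. Then $\partial_sU_\pm f=\mp A_sU_\pm f$, so both $U_+$ and $U_-$ are isometries. Since $U^{\rm ev}=\frac12(U_++U_-)$,

$$
\|U(s,t)f\|=\|f\|,\qquad \|U^{\rm ev}(s,t)f\|\le\|f\|. \tag{3}
$$

Now consider two jumps $\eta,\eta'$ at times $r<t$. They lead from $z$ to

$$
y=z+\ell_r\eta+\ell_t\eta' \tag{4}
$$

and carry the weight $b^{(2)}:=b_r(z,\eta)\,b_t(z+\ell_r\eta,\eta')$.

The linear map $(\eta,\eta')\mapsto\ell_r\eta+\ell_t\eta'$ has determinant of modulus $(t-r)^n$. So $y-z$ determines $(\eta,\eta')$, and

$$
dy=(t-r)^n\,d\eta\,d\eta'\quad(z\text{ fixed}),\qquad dz=(t-r)^n\,d\eta\,d\eta'\quad(y\text{ fixed}). \tag{5}
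$$

## 3. The coalescing walk

### 3.1 Construction

Fix $\lambda>0$. Choose $K<\infty$, $L\le\infty$ and $0<h<\infty$ so that the set $G=\{\eta:|\eta|_\infty\le K,\ g(\eta)\le L\}$ satisfies

$$
\delta:=\int_{G^c}g\le\frac{\lambda^2}{4a},\qquad \int_Gg^2\le h. \tag{6}
$$

Put $\tau=\lambda/(2a^2)$ and $N=h^2/\lambda^2$. Then

$$
a^2\tau+2a\delta/\lambda\le\lambda. \tag{7}
$$

Call $(r,t,\eta,\eta')$ *regular* if $t-r\ge\tau$ and $\eta,\eta'\in G$. At fixed $r<t$,

$$
\int_{\rm irregular}g(\eta)g(\eta')\,d\eta\,d\eta'\le a^21_{\{t-r<\tau\}}+2a\delta. \tag{8}
$$

Let $\Pi$ be a Poisson process of *events* of the three types below, and let $\nu$ be its intensity. Each event $p$ has a start time $r(p)$, an end time $t(p)$, and an operator

$$
J_pf(z)=w_p(z)f(\sigma_p(z)).
$$

For types I and II, $0<r<t<T$. We set $0/0=0$.

**Type I (shared birth sites).** Here $p=(r,t,y)$ with $t-r\ge\tau$ and $y\in Z$. The intensity is $N(t-r)^{-n}\,dr\,dt\,dy$. With $(\eta,\eta')$ determined by (4), set

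$$
\sigma_p(z)=y,\qquad w_p(z)=N^{-1}b^{(2)}1_{\{\eta,\eta'\in G\}}.
$$

**Type II (irregular pairs).** Here $p=(r,t,\eta,\eta')$ is irregular. The intensity is $e^{-\lambda(t-r)}g(\eta)g(\eta')\,dr\,dt\,d\eta\,d\eta'$. Set

$$
\sigma_p(z)=z+\ell_r\eta+\ell_t\eta',\qquad w_p(z)=e^{\lambda(t-r)}\frac{b^{(2)}}{g(\eta)g(\eta')}.
$$

**Type III (a last unpaired jump).** Here $p=(r,\eta)$ with $0<r<T$, and $t(p)=T$. The intensity is $aT\,g(\eta)\,dr\,d\eta$. Set

$$
\sigma_p(z)=z+\ell_r\eta,\qquad w_p(z)=\frac{b_r(z,\eta)}{aT\,g(\eta)}.
$$

A *chain after $s$* is a possibly empty sequence $(p_1,\dots,p_m)$ of events of $\Pi$ with $s<r(p_1)$ and $t(p_i)<r(p_{i+1})$. A type III event can only come last. Define

$$
Y_s(z)=\sum_{\text{chains after }s}(J_{p_1}\cdots J_{p_m}F)(z).
$$

The estimator is $\mu_Q(\varphi_T)=Y_0(Q)$.

**Proposition 4.** This is an unbiased particle estimator, and

$$
\mathbb E\|Y_0\|^2\le2e^{3\lambda T}\|F\|^2.
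$$

Its particle number is at most $e^{3\lambda T}\mathsf P$ and its work is at most $C_ne^{15\lambda T}\mathsf P^2$, where

$$
\mathsf P=(1+P_0)(1+a^2T^2),\qquad P_0=\Big(\frac{hT}{\lambda}\Big)^2\Big(\frac{16K^2T^3}{\tau^3}\Big)^n.
$$

### 3.2 Proof of Proposition 4

**Step 1: cost.** Let $q$ and $q'$ be the numbers of events of types II and III. They are independent Poisson variables. By (7) and (8), $\mathbb Eq\le\lambda T$. Also $\mathbb Eq'=a^2T^2$.

Consider a chain that has nonzero weight when started at $Q$. Its time intervals are disjoint, so it contains at most $T/\tau$ events of type I. In the maximum norm, each of them changes the label by at most $2KT$ in $x$ and $2K$ in $k$. Put

$$
B=[-2KT^2/\tau,\,2KT^2/\tau]^n\times[-2KT/\tau,\,2KT/\tau]^n.
$$

Every type I site of the chain lies in one of at most $2^q$ boxes $Q+\Delta+B$, where $\Delta$ is a subset sum of the type II displacements. In particular, almost surely every $Y_s(z)$ is a finite sum.

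We keep only the type I events in these boxes, which does not change $Y_0(Q)$. Given the type II events, their number $P$ is Poisson with mean at most

$$
2^qNT^2\tau^{-n}|B|=2^qP_0.
$$

To compute $Y_0(Q)$, start with one particle of label $Q$, weight $1$ and birth time $0$. Process the events in increasing order of $r(p)$. At an event $p$, let $(z_i,W_i)$ run over the particles born before $r(p)$.

* For type I, create **one** particle, with label $y$ and weight $\sum_iW_iw_p(z_i)$.
* For types II and III, create for each $i$ a particle with label $\sigma_p(z_i)$ and weight $W_iw_p(z_i)$.

New particles have birth time $t(p)$, and their parents survive. Expanding the weights shows that, at the end, $\sum_iW_iF(z_i)=Y_0(Q)$. Thus $\mu_Q=\sum_iW_i\delta_{\Phi_Tz_i}$.

A particle is specified by its most recent type I event (or the root), a set of later type II events, and at most one type III event. So there are at most $\mathcal N=(1+P)2^q(1+q')$ particles.

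A Poisson variable $X$ of mean $m$ satisfies $\mathbb Ec^X=e^{(c-1)m}$ and $\mathbb E(1+X)^2\le2(1+m)^2$. Using $c=4$ and $c=16$ gives

$$
\mathbb E\mathcal N\le e^{3\lambda T}\mathsf P,\qquad \mathbb E\mathcal N^2\le4e^{15\lambda T}\mathsf P^2.
$$

There are at most $\mathcal N$ events, so processing them takes $O(\mathcal N^2)$ operations. Events of types II and III can be generated, with thinning, in expected time $O(1+a^2T^2)$. Type I events can be generated box by box, discarding points that lie in an earlier box, in conditional expected time $O(4^q(1+P_0))$. This proves the cost bounds.

**Step 2: the mean.** We use the multivariate Mecke formula [9, Theorem 4.4]. For nonnegative or absolutely integrable $\Psi$,

$$
\mathbb E\sum_{\substack{p_1,\dots,p_m\in\Pi\\ \text{distinct}}}\Psi(p_1,\dots,p_m;\Pi)=\int\mathbb E\,\Psi\big(p_1,\dots,p_m;\Pi\cup\{p_1,\dots,p_m\}\big)\,d\nu^{\otimes m}.
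$$

Fix $(r,t)$ and integrate $J_pf(z)$ over the remaining variables of $p$. By (5), type I gives the integral of $b^{(2)}f(z+\ell_r\eta+\ell_t\eta')$ over the regular $(\eta,\eta')$. Type II gives the same integral over the irregular ones. Their sum is $A_rA_tf(z)$. Likewise, at fixed $r$, type III gives $A_rf(z)$.

Hence the chains of $m$ events with no type III event have total mean $D_{2m}(s,T)F$. Those with $m$ events followed by a type III event have total mean $D_{2m+1}(s,T)F$. The same computation with absolute values gives $\bar U(s,T)|F|$ in total. Therefore

$$
\mathbb EY_s(z)=u(s,z)
$$

wherever $\bar U(s,T)|F|(z)<\infty$. This holds for almost every $z$, and for every $z$ if $F$ is bounded.

**Step 3: the noise of one event.** We claim that for every measurable family $(f_t)$,

$$
\int_{r(p)>s}\|J_pf_{t(p)}\|^2\,\nu(dp)\le\|f_T\|^2+2\lambda\int_s^Te^{\lambda(t-s)}\|f_t\|^2\,dt. \tag{9}
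$$

For type I, (5) and (6) give $\|J_pf\|^2\le N^{-2}(t-r)^nh^2f(y)^2$. Integrating over $y$ and $r\in(s,t)$ gives at most

$$
\lambda^2(t-s)\|f_t\|^2\le\lambda e^{\lambda(t-s)}\|f_t\|^2.
$$

For type II, $\sigma_p$ is a translation, so $\|J_pf\|^2\le e^{2\lambda(t-r)}\|f\|^2$. By (8) and (7), the contribution at fixed $t$ is at most

$$
\|f_t\|^2\int_s^te^{\lambda(t-r)}\big(a^21_{\{t-r<\tau\}}+2a\delta\big)\,dr\le\lambda e^{\lambda(t-s)}\|f_t\|^2.
$$

Type III has total intensity $a^2T^2$ and satisfies $\|J_pf\|\le\|f\|/(aT)$. It contributes at most $\|f_T\|^2$.

This proves (9). The proof is unchanged if $w_p$ is replaced by $|w_p|$.

**Step 4: an exact second-moment identity.** We show that for almost every $z$,

$$
\mathbb EY_s(z)^2=u(s,z)^2+\int_{r(p)>s}\mathbb E\Big[\big(U^{\rm ev}(s,r(p))\,J_pY_{t(p)}\big)(z)^2\Big]\,\nu(dp). \tag{10}
$$

We first give the computation and then check absolute convergence.

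Expand $Y_s(z)^2$ as a sum over ordered pairs of chains. By the Mecke formula and Step 2, the pairs with no common event contribute $u(s,z)^2$.

Every other pair has a first common event $p$. It therefore decomposes uniquely as

$$
(\mathbf p_-,p,\mathbf p_+),\qquad(\mathbf p'_-,p,\mathbf p'_+).
$$

Here $\mathbf p_-$ and $\mathbf p'_-$ are *disjoint* chains after $s$ that end before $r(p)$, while $\mathbf p_+$ and $\mathbf p'_+$ are *arbitrary* chains after $t(p)$. Write $J_{\mathbf p}$ for the ordered product along a chain. Summing over $\mathbf p_+$ and $\mathbf p'_+$ gives

$$
\big(J_{\mathbf p_-}J_pY_{t(p)}\big)(z)\;\big(J_{\mathbf p'_-}J_pY_{t(p)}\big)(z).
$$

Apply the Mecke formula to the distinct events in $\mathbf p_-$, $\mathbf p'_-$ and $p$. Adding these events to $\Pi$ does not change $Y_{t(p)}$, which involves only events starting after $t(p)$. For fixed $p$ and $\Pi$, the integrals over $\mathbf p_-$ and $\mathbf p'_-$ therefore factorize. These two chains contain no type III event. By Step 2, each integral, summed over the length of the chain, produces $U^{\rm ev}(s,r(p))$. This gives (10).

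For absolute convergence, let $\bar Y_s^{(m)}$ be the sum of the absolute values of the terms of $Y_s$ with at most $m$ events. Put $\bar v_m(s)=\mathbb E\|\bar Y_s^{(m)}\|^2$. All terms are now nonnegative, so the decomposition above is legitimate, and $\mathbf p_+,\mathbf p'_+$ have length at most $m-1$. Using $\|\bar U\|\le e^{aT}$ and (9), we get

$$
\bar v_m(s)\le2e^{2aT}\|F\|^2+c\int_s^T\bar v_{m-1}(t)\,dt,\qquad c=2\lambda e^{(2a+\lambda)T}.
$$

Since $\bar v_0=\|F\|^2$, induction gives $\bar v_m(s)\le2e^{2aT}e^{c(T-s)}\|F\|^2$ for all $m$. By monotone convergence, the expansion leading to (10) is absolutely integrable. The same bound shows that $v(s):=\mathbb E\|Y_s\|^2$ is bounded on $[0,T]$.

**Step 5: conclusion.** Integrate (10) in $z$. Use (3), and then (9) with $f_t=Y_t$ and $Y_T=F$:

$$
v(s)\le2\|F\|^2+2\lambda\int_s^Te^{\lambda(t-s)}v(t)\,dt.
$$

The function $\tilde v(s)=e^{-\lambda(T-s)}v(s)$ thus satisfies $\tilde v(s)\le2\|F\|^2+2\lambda\int_s^T\tilde v$. Gronwall's inequality gives $v(0)\le2e^{3\lambda T}\|F\|^2$. ∎

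### 3.3 Proof of Theorem 1

Average $\lceil2e^{3\lambda T}\varepsilon^{-2}\rceil$ independent copies of the walk. The result is unbiased and has accuracy $\varepsilon$.

(a) Fix $\lambda>0$. Since $g\in L^1$, condition (6) holds with finite $K$, $L$ and $h=aL$ that do not depend on $T$. Then $\mathsf P$ is a polynomial in $T$. The particle number and work are therefore at most $C_\lambda\varepsilon^{-2}e^{19\lambda T}$. As $\lambda$ is arbitrary, letting it tend to zero slowly enough with $T$ proves (a).

(b) Take $\lambda=1/T$, so that all exponential factors are constants. We have

$$
\delta\le K^{-\alpha}\int|\eta|^\alpha g+L^{-\beta}\int g^{1+\beta}.
$$

Hence (6) holds with $K=CT^{2/\alpha}$, $L=CT^{2/\beta}$ and $h=aL$. If $g$ has compact support, take $K$ constant. If $g\in L^2$, take $L=\infty$ and $h=\|g\|^2$.

Since $T/\tau=2a^2T^2$, we obtain $\mathsf P\le Ch^2K^{2n}T^{6n+6}\le CT^d$. Proposition 4 now gives (b). ∎

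## 4. Proof of Theorem 2

Suppose $\theta$ vanishes unless $k,k'\in[-K,K]^n$. We may assume that $g$ has compact support. Put $\tau_0=1/(2a)$.

A *tail after $t$* is a possibly empty sequence $c=((t_1,\eta_1),\dots,(t_j,\eta_j))$ of jumps before time $T$ with $0<t_i-t_{i-1}<\tau_0$, where $t_0=t$. Give the tails the measure $\pi_t(dc)=\prod_ig(\eta_i)\,d\eta_i\,dt_i$. Its mass is at most $\sum_j(a\tau_0)^j=2$.

Let $\Delta_c=\sum_i\ell_{t_i}\eta_i$. Let $R_cF(z)$ be $F(z+\Delta_c)$ times the product of the factors $b_{t_i}/g(\eta_i)$ along the tail started at $z$. Then $\|R_cF\|\le\|F\|$.

By (5), $A_rA_tf(z)=\int\kappa_{r,t,y}(z)f(y)\,dy$, where

$$
\kappa_{r,t,y}(z)=(t-r)^{-n}b^{(2)},\qquad \|\kappa_{r,t,y}\|^2\le(t-r)^{-n}\|g\|^4. \tag{11}
$$

Split each term of the Dyson series at its last gap of length at least $\tau_0$ between consecutive jumps, if there is one. This gives $U(0,T)F=F+X_1+X_2$, where

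$$
X_1=\int_0^T\!\!\int A_tR_cF\,\pi_t(dc)\,dt,
$$

$$
X_2(Q)=\iint_{t-r\ge\tau_0}\iint\big(U(0,r)\kappa_{r,t,y}\big)(Q)\,R_cF(y)\,dy\,\pi_t(dc)\,dr\,dt.
$$

We estimate $X_1$ and $X_2$ by independent Poisson sums. By the Mecke formula, a sum $\sum_p\psi(p)$ over a Poisson process of intensity $\nu'$ has mean $\int\psi\,d\nu'$ and variance $\int\psi^2\,d\nu'$.

**The term $X_1$.** Use the intensity $N_1g(\eta)\,d\eta\,\pi_t(dc)\,dt$ and the summand

$$
\frac{b_t(Q,\eta)}{N_1g(\eta)}\,R_cF(Q+\ell_t\eta).
$$

The mean is $X_1(Q)$, and the integrated variance is at most $2aT\|F\|^2/N_1$. Each summand is one particle. Taking $N_1=4aT\varepsilon^{-2}$ gives integrated variance at most $\frac12\varepsilon^2\|F\|^2$, with at most $8a^2T^2\varepsilon^{-2}$ particles on average.

**The term $X_2$.** This term is absent if $T\le\tau_0$, so assume $T>\tau_0$. Along a history with nonzero weight, the physical position is continuous and all velocities lie in $[-K,K]^n$. So for $Q=(x_Q,k_Q)$, only the labels $y$ in

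$$
B_Q=\big(x_Q+[-2KT,2KT]^n\big)\times[-K,K]^n
$$

contribute. This box has volume $(8K^2T)^n$.

Use the intensity $N_2(t-r)^{-n/2}1_{B_Q}(y)\,dy\,\pi_t(dc)\,dr\,dt$. For each point, run an independent copy of the walk of Proposition 4, with $\lambda=1/T$ and with the kernel switched off after time $r$. This gives an unbiased estimator $\hat U_rf$ of $U(0,r)f$ satisfying $\mathbb E\|\hat U_rf\|^2\le2e^3\|f\|^2$. Take the summand

$$
N_2^{-1}(t-r)^{n/2}\,\big(\hat U_r\kappa_{r,t,y}\big)(Q)\,R_cF(y).
$$

It is a single particle, with label $y+\Delta_c$. The mean of the sum is $X_2(Q)$.

Put $I=\iint_{t-r\ge\tau_0}(t-r)^{-n/2}\,dr\,dt$. In the variance, drop the indicator $1_{B_Q}(y)$ and integrate over $Q$ first. By (11), the integrated variance is at most

$$
4e^3\|g\|^4I\,\|F\|^2/N_2.
$$

Taking $N_2=8e^3\|g\|^4I\varepsilon^{-2}$ makes this at most $\frac12\varepsilon^2\|F\|^2$. The expected number of particles is at most

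$$
2N_2I\,|B_Q|\le C\varepsilon^{-2}I^2T^n.
$$

Finally, $I=O(T^{3/2})$ for all $n$, and $I=O(T)$ for $n\ge3$. Each particle needs one run of the walk, with expected work $O(T^{12n+12})$. ∎

## 5. Lower bounds

For an estimator with accuracy $\varepsilon$ and particle number $M<\infty$, put

$$
\Lambda=1+\varepsilon\sqrt{M+1}.
$$

**Lemma 5.** For every bounded Borel $f\ge0$ in $L^2$,

$$
\int\big(\mathbb E|\mu_Q|(f)\big)^2\,dQ\le\Lambda^2\|f\|^2.
$$

*Proof.* By §2, $Sf(Q)=S_Q(f)$ for a finite signed measure $S_Q$. The measure $S_Q-\delta_{\Phi_TQ}$ has no atoms, because the total momentum jump in the $m$-th Dyson term is dominated by a multiple of the density $g^{*m}$. So $\mu_Q-S_Q$ has the same atoms as

$$
\mu'_Q:=\mu_Q-\delta_{\Phi_TQ}=\sum_iW_i'\delta_{z_i'}.
$$

Here the $z_i'$ are distinct, and there are at most $M_Q+1$ of them.

Apply (2) to $f1_C$ for each dyadic cube $C$ of side $2^{-j}$, and sum over the cubes:

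$$
\int\mathbb E\sum_C\big|(\mu_Q-S_Q)(f1_C)\big|^2\,dQ\le\varepsilon^2\|f\|^2.
$$

As $j\to\infty$, the atoms eventually lie in distinct cubes. The term for the cube containing $z_i'$ tends to $W_i'^2f(z_i')^2$. Fatou's lemma gives

$$
\int\mathbb E\sum_iW_i'^2f(z_i')^2\,dQ\le\varepsilon^2\|f\|^2.
$$

By Cauchy–Schwarz, $(\mathbb E|\mu'_Q|(f))^2\le(M+1)\,\mathbb E\sum_iW_i'^2f(z_i')^2$. The lemma follows from $|\mu_Q|\le\delta_{\Phi_TQ}+|\mu'_Q|$ and the triangle inequality. ∎

### 5.1 Proof of Theorem 3(a)

We first check that the HJD walks are non-cancelling. The momenta of two distinct final particles differ by a nontrivial linear combination of the sampled jumps. For each tree, these jumps have an absolutely continuous joint law. So the final particles are almost surely at distinct points, and $|\mu_Q|=\sum_i|W_i|\delta_{z_i}$.

Taking absolute values of the weights replaces $b$ by $|b|$ in the first-moment equation, which yields $\bar S$. In an average of independent copies, only the unscattered particles coincide, and their weights are positive. So averages are non-cancelling too.

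For any non-cancelling estimator, Lemma 5 gives $\|\bar U(0,T)\|\le\Lambda$. It therefore suffices to prove

$$
\|\bar U(0,T)\|\ge e^{2\|\Gamma\|T/\pi}. \tag{12}
$$

Write $|V_W(x,\eta)|=g(\eta)\,|\sin(2\eta\cdot x+\vartheta(\eta))|$. The Fourier series of $|\sin|$ converges absolutely and has constant term $2/\pi$. By the Riemann–Lebesgue lemma, for bounded $\psi$,

$$
\int|V_W(x,\eta)|\psi(\eta)\,d\eta\longrightarrow\frac2\pi\int g\psi\qquad(|x|\to\infty).
$$

Suppose $F$ is bounded and $F(x,k)\to f(k)$ as $|x|\to\infty$, for each $k$. The limit above and dominated convergence give $\bar A_tF(x,k)\to\frac2\pi\Gamma f(k)$.

Now let $f\ge0$ be bounded and in $L^2(\mathbb R^n)$, and regard it as a function on $Z$ that depends only on $k$. Iterating the last statement and summing the Dyson series gives

$$
\bar U(0,T)f(x,k)\longrightarrow e^{2T\Gamma/\pi}f(k)\qquad(|x|\to\infty).
$$

Take a nonzero $\rho\in C_c(\mathbb R^n)$ with $\rho\ge0$, and set $F_R(x,k)=\rho(x/R)f(k)$. The displacement along a fixed sequence of jumps does not depend on $R$. Dominated convergence therefore gives, for $x\ne0$,

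$$
\bar U(0,T)F_R(Rx,k)\longrightarrow\rho(x)\,e^{2T\Gamma/\pi}f(k)\qquad(R\to\infty).
$$

By Fatou's lemma, $\|\bar U(0,T)\|\,\|f\|\ge\|e^{2T\Gamma/\pi}f\|$.

The operator $\Gamma$ is self-adjoint with a nonnegative kernel. So the top of its spectrum is $\|\Gamma\|$, and the norm of $e^{2T\Gamma/\pi}$ is determined by bounded nonnegative functions. This proves (12). ∎

### 5.2 A dispersion criterion

Let $\varepsilon\le\frac12$. Suppose $(f_j)_{j\in\mathcal J}$ is a finite family of bounded complex functions with $\|f_j\|\le1$. Suppose also that there are disjoint sets $C_j$ with $\|1_{C_j}Sf_j\|\ge\frac34$. We claim that

$$
\frac1{16}\le\Lambda^2\,\frac{\|\max_j|f_j|\|^2}{|\mathcal J|}. \tag{13}
$$

Indeed, (2) extends to complex functions by adding real and imaginary parts. By Jensen's inequality, $Q\mapsto\mathbb E\mu_Q(f_j)$ is within $\frac12$ of $Sf_j$ in $L^2$. Its $L^2(C_j)$ norm is thus at least $\frac14$. Its modulus is at most $\mathbb E|\mu_Q|(\max_i|f_i|)$. Squaring, summing over $j$ and applying Lemma 5 gives (13).

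We also need a fact about translates. Let $f\in L^2(\mathbb R^D)$ be bounded, and let $\zeta$ range over a translate of the grid $l\{1,\dots,m\}^D$. Split $f$ into its parts inside and outside $[-R,R]^D$. Then

$$
\Big\|\max_\zeta|f(\cdot-\zeta)|\Big\|^2\le(lm+2R)^D\|f\|_\infty^2+m^D\int_{|z|_\infty>R}|f|^2.
$$

Letting $m\to\infty$ and then $R\to\infty$ yields

$$
\limsup_{m\to\infty}\ m^{-D}\Big\|\max_\zeta|f(\cdot-\zeta)|\Big\|^2\le l^D\|f\|_\infty^2. \tag{14}
$$

In both remaining cases we prove $\Lambda^2\ge cT^n$ for $T\ge1$. This gives $M\ge c'\varepsilon^{-2}T^n$ for large $T$.

### 5.3 Proof of Theorem 3(b)

Let $H_0=-\frac12\Delta$ and $H=H_0+V$. Define the cross-Wigner function

$$
\mathcal W[\phi,\chi](x,k)=(2\pi)^{-n/2}\int\phi(x+y/2)\,\overline{\chi(x-y/2)}\,e^{-ik\cdot y}\,dy.
$$

Plancherel's theorem gives $\|\mathcal W[\phi,\chi]\|=\|\phi\|\|\chi\|$, and clearly $\|\mathcal W[\phi,\chi]\|_\infty\le C_n\|\phi\|_{L^1}\|\chi\|_\infty$. The Wigner transform carries the Schrödinger evolution to (1), so

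$$
S\,\mathcal W[e^{-iTH}\phi,e^{-iTH}\chi]=\mathcal W[\phi,\chi].
$$

Let $H\phi=E\phi$ with $\|\phi\|=1$, and let $\chi$ be a normalized Gaussian. Make the following two choices, independently of $T$.

* Choose $C_0=[-l/2,l/2)^{2n}$ with $\|1_{C_0}\mathcal W[\phi,\chi]\|\ge\frac78$.
* Let $\phi'$ be the restriction of $\phi$ to a ball so large that $\|\phi-\phi'\|\le\frac1{16}$. Then $\phi'\in L^1$.

For $\zeta=(x_0,k_0)$, put

$$
\chi_\zeta(x)=e^{2ik_0\cdot x}\chi(x-2x_0),\qquad f_\zeta=e^{-iET}\,\mathcal W[\phi',e^{-iTH_0}\chi_\zeta].
$$

Then $\|f_\zeta\|\le1$. A change of variables shows that $|\mathcal W[\phi,\chi_\zeta]|$ is the translate of $|\mathcal W[\phi,\chi]|$ by $\zeta$. Together with the Galilean invariance of the free flow, it also shows that $|f_\zeta|\circ\Phi_T$ is the translate by $\zeta$ of the same function at $\zeta=0$. The free dispersive estimate gives $\|f_\zeta\|_\infty\le C_1T^{-n/2}$, with $C_1$ independent of $T$.

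Since $S$ is an isometry, Duhamel's formula gives

$$
\|Sf_\zeta-\mathcal W[\phi,\chi_\zeta]\|\le\frac1{16}+\int_0^T\|Ve^{-itH_0}\chi_\zeta\|\,dt.
$$

The potential is bounded and vanishes at infinity, because $\hat V\in L^1$. So the integral tends to $0$ as $|x_0|\to\infty$ with $k_0$ and $T$ fixed.

Given $m$, let $\zeta$ range over $(x_*,0)+l\{1,\dots,m\}^{2n}$. Choose $|x_*|$ so large that all these integrals are at most $\frac1{16}$. Then $\|1_{\zeta+C_0}Sf_\zeta\|\ge\frac34$, and the cubes $\zeta+C_0$ are disjoint. Since $\Phi_T$ preserves measure, (13) and (14) give

$$
\tfrac1{16}\le\Lambda^2\,l^{2n}C_1^2\,T^{-n}.\qquad∎
$$

### 5.4 Proof of Theorem 3(c)

Let $\mathcal K=[-1,1]^n$. Choose real, bounded, even, orthonormal functions $e_1,e_2\in L^2(\mathcal K)$, extended by zero. Put

$$
\theta=e_1(k)e_2(k')-e_2(k)e_1(k').
$$

This kernel is bounded and truncated, and it satisfies (H) with a bounded, compactly supported $g$. Let $\Theta$ be its integral operator on $L^2(\mathcal K)$.

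After a Fourier transform in $x$, equation (1) reads $i\partial_t\hat\varphi=(\xi\cdot k+i\Theta)\hat\varphi$. The self-adjoint operator $i\Theta$ has spectrum $\{0,\pm1\}$. Its eigenvalue $1$ is simple, with an even unit eigenvector $\psi_0$.

By analytic perturbation theory for a simple isolated eigenvalue [10], $\xi\cdot k+i\Theta$ has a smooth eigenpair $(\omega(\xi),\psi_\xi)$ near $\xi=0$. The function $(\xi\cdot k)\psi_0$ is odd, so it is orthogonal to $\psi_0$ and is annihilated by $\Theta$. The second-order perturbation formula therefore gives

$$
\omega(\xi)=1+\|(\xi\cdot k)\psi_0\|^2+O(|\xi|^3).
$$

Hence the Hessian of $\omega$ is positive definite near $0$. The identity $\psi_\xi=(\omega(\xi)-\xi\cdot k)^{-1}i\Theta\psi_\xi$ shows that each $\xi$-derivative of $\psi_\xi(k)$ is bounded near $\xi=0$, uniformly in $k$.

For a smooth $\rho$ supported near $0$, the function

$$
\varphi(x,k,t)=\int e^{i\xi\cdot x-it\omega(\xi)}\rho(\xi)\psi_\xi(k)\,d\xi
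$$

solves (1). Normalize it to have $L^2$ norm $1$. The stationary phase estimate for a nondegenerate Hessian [11, Chapter VIII] gives $\|\varphi(\cdot,T)\|_\infty\le C_1T^{-n/2}$.

Choose $l$ so that $\varphi(\cdot,0)$ has norm at least $\frac34$ on $[-l/2,l/2)^n\times\mathcal K$. The operator $S$ commutes with translations in $x$, so (13) applies to the translates of $\varphi(\cdot,T)$ by $l\{1,\dots,m\}^n$. The argument for (14), applied in $x$ and integrated over $\mathcal K$, gives

$$
\tfrac1{16}\le\Lambda^2\,(2l)^nC_1^2\,T^{-n}.\qquad∎
$$

## 6. Scope

These are complexity results in fixed dimension. The exponent in Theorem 1 is not optimized, and we do not claim that the algorithm outperforms biased annihilation schemes in practice. Our particles carry real weights and interact through shared events, unlike the independent particles of [1]. Theorem 3(a) shows that cancellation between particles is necessary, and Theorem 3(b) shows that the degree of the polynomial must grow at least linearly with $n$. The exact optimal degree remains open.
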